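\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Even metrics and continuation of the resolvent]
{Even metrics and continuation of the resolvent: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou proved that the resolvent of the Laplacian on an asymptotically
hyperbolic manifold continues to $\cc$ with finite rank poles exactly when the
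metric is even at infinity. We give a short proof of both implications, in the
original weighted spaces. It also yields the Mazzeo--Melrose continuation for
arbitrary metrics, and Guillarmou's results for metrics that are even to finite
order. The tools are one Bessel equation, a formal power series and the analytic
Fredholm theorem. We use no pseudodifferential calculus, no scattering operator
and no propagation estimate.
\end{abstract}
\maketitle

\section{Introduction and statements of the results}

This note concerns the continuation in $\la$ of the resolvent
\[R(\la):=(\Delta_g-\la(n-\la))^{-1},\qquad \Re(\la)>n,\]
of an asymptotically hyperbolic manifold $(X^{n+1},g)$. Mazzeo and Melrose
\cite{MM} continued it to $\cc\setminus\frac12(n-\nn)$, and Guillarmou \cite{G1}
showed that it continues to the whole plane, with finite rank poles, if and only
if $g$ is even. His proof rests on three earlier works: the parametrix of
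\cite{MM} on a blown-up double space, the description of the scattering operator
as an elliptic pseudodifferential operator by Joshi and S\'a Barreto \cite{JSB},
and the computation of its residues by Graham and Zworski \cite{GRZ}.

That evenness is sufficient has since been proved in other ways. Vasy \cite{V}
extends the operator across the boundary and uses propagation estimates at
radial points. Zworski \cite{Z} simplified this method (see also
\cite[Ch.~5]{DZ}), and Warnick \cite{W} found a related one based on energy
estimates for wave equations. These proofs do not address the necessity of
evenness, for which we know of no proof other than that of \cite{G1}.

We obtain both implications from one construction. Near infinity, the resolvent
of the metric $x^{-2}(dx^2+h_0)$ is the sum of a decaying term and of a
truncated Bessel series applied to a boundary datum. We replace that series by
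the formal solution for $g$. The error then gains one power of $x$, and this is
enough for Fredholm theory. The only singularities of the parametrix are poles
of the formal solution, and a comparison of Laurent coefficients shows that each
of them is a true obstruction.

We now fix the setting. Let $\bar X$ be a smooth compact manifold of dimension
$n+1\geq2$, with interior $X$ and boundary $Y$. A metric $g$ on $X$ is
\textsl{asymptotically hyperbolic} if, for a boundary defining function $x$, the
metric $x^2g$ extends to a smooth metric on $\bar X$ and $|dx|_{x^2g}=1$ on $Y$.
By \cite[Lem.~5.2]{GL}, one can choose $x$ and a collar
$[0,\epsilon]_x\times Y$ in which
\begin{equation}\label{normal}
g=\frac{dx^2+h(x)}{x^2},\qquad h(x)\sim\sum_{j\geq0}x^jh_j,
\end{equation}
where $h(x)$ is a smooth family of metrics on $Y$. We fix any such $x$.

\begin{defi}
The metric $g$ is even modulo $O(x^{2k+1})$ if $h_j=0$ for all odd $j<2k+1$. It
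is even modulo $O(x^\infty)$ if $h_j=0$ for all odd $j$.
\end{defi}

In \cite[Def.~1.2 and \S2]{G1} this is required for some choice of $x$. Our
results hold for every choice, so they cover that formulation. A meromorphic
family of operators is \textsl{finite-meromorphic} if the coefficients of its
polar parts have finite rank. For maps $C_0^\infty(X)\to\mc{D}'(X)$, holomorphy
is understood after pairing with test functions. Put
$\mc{O}_N:=\{\Re(\la)>\frac n2-N\}$.

In Section 2 we define differential operators $B_1,B_3,B_5,\dots$ on $Y$ by a
recursion on the Taylor coefficients of $h$. Let
\[Z_g:=\Big\{\frac{n-m}{2};\ m\geq1 \text{ odd},\ B_m\neq0\Big\}.\]

\begin{prop}\label{main}
Let $(X,g)$ be asymptotically hyperbolic.
\begin{enumerate}
\item For every $N\geq0$, $R(\la)$ extends to a finite-meromorphic family on
$\mc{O}_N\setminus Z_g$ with values in $\mc{L}(x^NL^2(X),x^{-N}L^2(X))$.
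\item This extension is not finite-meromorphic at any point of $Z_g$, even as a
family of maps $C_0^\infty(X)\to\mc{D}'(X)$.
\item If $g$ is even modulo $O(x^{2k+1})$, then
$Z_g\cap\mc{O}_{k+1/2}=\varnothing$. If $Z_g\cap\mc{O}_{k+1/2}=\varnothing$ and
$k\geq2$, then $g$ is even modulo $O(x^{2k-1})$.
\end{enumerate}
\end{prop}

This contains \cite[Th.~1.1 and Prop.~1.3]{G1}, and it implies Guillarmou's main
theorem \cite[Th.~1.4]{G1}:

\begin{theo}\label{parity}
For an asymptotically hyperbolic manifold, the following are equivalent.
\begin{enumerate}
\item The metric is even modulo $O(x^\infty)$.
\item For every $N\geq0$, $R(\la)$ extends finite-meromorphically to $\mc{O}_N$
with values in $\mc{L}(x^NL^2(X),x^{-N}L^2(X))$.
\item $R(\la):C_0^\infty(X)\to\mc{D}'(X)$ extends finite-meromorphically to
$\cc$.
\end{enumerate}
\end{theo}

\textsl{Remark}: several ingredients come from earlier work. The Bessel model
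and its reduction to a single equation by dilation appear in the closest
construction we know, that of Guillarmou \cite{G2}, where they give a
continuation slightly beyond the critical line. Borthwick and Philipp \cite{BP}
use Bessel functions for ends that are exact warped products. Correcting a
parametrix by formal series goes back to \cite{MM} and to Guillop\'e and Zworski
\cite{GZ}. Our formal solution is that of \cite[\S3]{GRZ}, and the extension of
boundary data by $\chi(x\La)$ is a standard device from trace theory.
Lemma~\ref{even} redoes the computation of \cite[Lem.~4.1]{G1}, and the idea of
playing compactness against a Laurent expansion is taken from
\cite[Lem.~4.2]{G1}. What seems to be new is the parametrix \eqref{G} and the
direct proof of (2) in Proposition~\ref{main}. We do not recover the description
of the resolvent kernel in \cite{MM}, the high energy estimates of \cite{V}, or
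the results of \cite{G1} on essential singularities.

Besides \eqref{normal} and classical formulas for Bessel functions, we use only
textbook analysis. This includes the analytic Fredholm theorem
\cite[App.~C]{DZ}: if $\KK(s)$ is a holomorphic family of compact operators on a
connected open set and $1+\KK(s)$ is invertible at one point, then
$(1+\KK(s))^{-1}$ is finite-meromorphic.

Section 2 treats the formal solutions, Section 3 gives the estimates for the
model, and Section 4 proves the two statements above.

\section{Geometry near infinity, formal solutions}

\subsection{The operator and its model}
Write $\la=\frac n2+s$, $\sigma=\Re(s)$ and $\theta=x\partial_x$. We work with
\[L_s:=x^{-\frac n2}(\Delta_g-\la(n-\la))x^{\frac n2},\qquad
\RR(s):=x^{-\frac n2}R(\la)x^{\frac n2}.\]
On $U:=(0,\epsilon)\times Y$ we have
\[L_s=-\theta^2+s^2-\gamma\big(\theta+\tfrac n2\big)+x^2\Delta_{h(x)},\qquad
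\gamma:=\tfrac12\Tr(h^{-1}\theta h)=O(x).\]
The model operator is
\[L_s^0:=-\theta^2+s^2+x^2\La^2,\qquad \La:=(1+\Delta_{h_0})^{1/2}.\]
Functions of $\La$ are defined by expansion in eigenfunctions, and $H^a(Y)$ has
the norm $\|\La^a\cdot\|_{L^2(Y)}$. Fix $\zeta(x)\in C_0^\infty([0,\epsilon))$
equal to $1$ near $0$.

Let $\HH^k:=x^{-n/2}H^k(X,g)$ for $k=-1,0,1$, and $\HH:=\HH^0$. Over $U$, the
norm of $\HH$ is equivalent to that of $L^2(\frac{dx}{x}\,dvol_{h_0})$, and the
norm of $\HH^1$ is equivalent to $\|u\|+\|\theta u\|+\|x\La u\|$. The following
hold for every $a\in\rr$.
\begin{itemize}
\item[(a)] The map $L_s:x^a\HH^1\to x^a\HH^{-1}$ is bounded, and it is
invertible for large real $s$. This is the Lax--Milgram lemma, since $|dx/x|_g$
is bounded and
$\Re\langle d(x^au),d(x^{-a}\bar u)\rangle_g=|du|_g^2-a^2|dx/x|_g^2|u|^2$.
\item[(b)] The inclusion $x^{a+1/2}\HH^1\subset x^a\HH$ is compact, by Rellich's
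theorem.
\item[(c)] The map $\zeta(L_s-L_s^0):x^a\HH^1(U)\to x^{a+1}\HH^{-1}$ is bounded.
Indeed, $L_s-L_s^0$ is $x$ times an operator of order two in $\theta$ and
$x\partial_y$ with smooth coefficients.
\end{itemize}

Let $\DD$ be the algebra of finite sums of operators $x^jD\,\theta^i$, where $D$
is a differential operator on $Y$ of order at most $j$ which depends smoothly on
$x\in[0,\epsilon]$. Then $x\DD$ is a two-sided ideal, $L_s\in\DD$, and
$L_s-L_s^0\in x\DD$.

\subsection{Formal solutions}
Expand $\Delta_{h(x)}\sim\sum_{i\geq0}x^i\Delta_i$ and
$\gamma\sim\sum_{i\geq1}x^i\gamma_i$. For $\varphi\in C^\infty(Y)$, the series
$\sum_jx^{s+j}p_j(s)\varphi$ is formally annihilated by $L_s$ if $p_0=1$ and
\begin{equation}\label{rec}
j(j+2s)p_j=\sum_{i=0}^{j-2}\Delta_ip_{j-2-i}
-\sum_{i=1}^{j}\big(s+\tfrac n2+j-i\big)\gamma_ip_{j-i},\qquad j\geq1.
\end{equation}
This defines differential operators $p_j(s)$ on $Y$. By induction,
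$p_j(s)\prod_{i=1}^j(i+2s)$ is a polynomial in $s$, so the poles of $p_j$ are
simple and lie among $-\frac12,-1,\dots,-\frac j2$. For odd $m$ we set
\[B_m:=\Res_{s=-m/2}\,p_m(s).\]
If $B_m=0$, then \eqref{rec} shows that no $p_j$ has a pole at $-m/2$.

For $L_s^0$ the recursion is $j(j+2s)p_j^0=\La^2p^0_{j-2}$. Thus $p_j^0=0$ for
odd $j$, and
\begin{equation}\label{p0}
p^0_{2k}(s)=\frac{\Gamma(s+1)}{4^kk!\,\Gamma(s+k+1)}\La^{2k}.
\end{equation}
Since $\Delta_0=\La^2-1$, comparing the two recursions shows by induction that
$p_j$ has order at most $j$ and that $p_j-p_j^0$ has order at most $j-1$.

Given $N>0$, fix an integer $J\geq2N+1$ and put
\[Q(s):=\sum_{j<J}x^jp_j(s),\qquad P(s):=\frac{Q(s)}{\Gamma(s+1)}.\]
Define $Q^0$ and $P^0$ in the same way from the $p_j^0$. Then
\begin{equation}\label{formal}
Q\in\DD,\qquad Q-Q^0\in x\DD,\qquad
L_s(x^sQ\varphi),\ L^0_s(x^sQ^0\varphi)=O(x^{\sigma+J})
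\end{equation}
for all $\varphi\in C^\infty(Y)$. The zeros of $1/\Gamma(s+1)$ cancel the poles
at the negative integers. Hence $P^0$ is entire, and \emph{$P$ is holomorphic
except at the points $-m/2$ with $m$ odd and $B_m\neq0$}. Both satisfy
\eqref{formal} in place of $Q^0$ and $Q$.

\subsection{Even metrics}
\begin{lem}\label{even}
Let $m$ be odd and suppose that $h_j=0$ for all odd $j<m$. Then $B_j=0$ for all
odd $j<m$. If moreover $B_m=B_{m+2}=0$, then $h_m=0$.
\end{lem}
\begin{proof}
For odd $j<m$ we have $\Delta_j=0$ and $\gamma_j=0$, hence $p_j=0$ by
\eqref{rec}. This is the first claim. Put $\kappa:=\Tr(h_0^{-1}h_m)$. Then
$\gamma_m=m\kappa/2$, and $\Delta_m$ has principal symbol $-h_m(\xi,\xi)$, with
indices raised by $h_0$. From \eqref{rec},
\[p_m=-\frac{(s+\frac n2)\kappa}{2(m+2s)},\qquad B_m=-\frac{(n-m)\kappa}{8}.\]
Modulo operators of order zero we also have $p_2\equiv\Delta_0/(4+4s)$ and
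\[(m+2)(m+2+2s)p_{m+2}\equiv
\Delta_0p_m+\Delta_m-\big(s+\tfrac n2+2\big)\gamma_mp_2.\]
Evaluating the right side at $s=-\frac{m+2}2$, we find that the symbol of order
two of $2(m+2)B_{m+2}$ is
\[\frac{(n-m-2)\kappa}{8}|\xi|^2-h_m(\xi,\xi)+\frac{(n-m+2)\kappa}{8}|\xi|^2
=-2B_m|\xi|^2-h_m(\xi,\xi).\]
The second claim follows.
\end{proof}

\section{From the Bessel equation to the model resolvent}

All bounds in this section are locally uniform in $s$. The operators are weakly
holomorphic on dense subspaces, so these bounds also give holomorphy in operator
norm. Fix $\chi\in C_0^\infty([0,2))$ equal to $1$ on $[0,1]$.

\subsection{The Bessel equation}
For functions of $t>0$ we write $\theta=t\partial_t$ and
\[\|F\|_a:=\|t^{-a}F\|_{L^2(dt/t)},\qquad
\|F\|_{a,1}:=\|F\|_a+\|\theta F\|_a+\|tF\|_a.\]
The modified Bessel functions $I_s,K_s$ are entire in $s$ and solve
$(-\theta^2+s^2+t^2)u=0$. They satisfy $K_s\theta I_s-I_s\theta K_s=1$ and
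\begin{equation}\label{I}
I_s(t)=\Big(\frac t2\Big)^s\sum_{k\geq0}\frac{t^{2k}}{4^kk!\,\Gamma(s+k+1)}.
\end{equation}
For any $\rho>0$ with $\rho\geq|\sigma|$,
\begin{equation}\label{bounds}
\begin{aligned}
|I_s(t)|&\leq Ct^{\sigma}, & |K_s(t)|&\leq Ct^{-\rho} && (t\leq2),\\
|I_s(t)|&\leq Ce^{t}, & |K_s(t)|&\leq Ce^{-t} && (t\geq1);
\end{aligned}
\end{equation}
see \cite[\S\S10.25, 10.28, 10.30, 10.32]{DLMF}. With $t_<=\min(t,t')$ and
$t_>=\max(t,t')$, set
\begin{equation}\label{green}
u(t):=\int_0^\infty I_s(t_<)K_s(t_>)F(t')\frac{dt'}{t'}.
\end{equation}
If $\|F\|_a<\infty$ and $\sigma>-a$, the integral converges and
$(-\theta^2+s^2+t^2)u=F$.

\begin{lem}\label{ode}
\textup{(i)} If $\sigma>a\geq0$, then $\|u\|_{a,1}\leq C\|F\|_a$.

\textup{(ii)} If $|\sigma|<N$ and $c:=\int_0^\infty K_sF\,dt/t$, then
$|c|+\|u-c\chi I_s\|_{N,1}\leq C\|F\|_N$.
\end{lem}
\begin{proof}
Multiply $(-\theta^2+t^2)w$ by $t^{-2a}\eta^2\bar w$ and integrate by parts,
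where $\eta$ runs through cutoffs tending to $1$ with $\theta\eta$ bounded. This
gives
\[\|w\|_{a,1}\leq C\big(\|w\|_a+\|(-\theta^2+t^2)w\|_a\big).\]
As $(-\theta^2+s^2+t^2)(\chi I_s)\in C_0^\infty(0,\infty)$, it is therefore
enough to bound $c$, $\|u\|_a$ and $\|u-c\chi I_s\|_N$. We use Young's
inequality on the multiplicative group $(0,\infty)$. Note that when $t,t'\geq1$
we have $e^{-|t-t'|}\leq C_l(t_</t_>)^l$ for every $l\geq0$.

(i) By \eqref{bounds} with $\rho=\sigma$, the kernel in \eqref{green} is at most
$C(t_</t_>)^\sigma$, and Young's inequality applies because $\sigma>a\geq0$.

(ii) Take $|\sigma|<\rho<N$. The bound on $c$ follows from \eqref{bounds} and
Cauchy--Schwarz. The map $F\mapsto u-c\chi I_s$ has kernel
\[k(t,t')=I_s(t_<)K_s(t_>)-\chi(t)I_s(t)K_s(t'),\]
and it suffices to show that
\[|k|\leq C(t/t')^{\rho}\quad(t'\leq t),\qquad
|k|\leq C(t/t')^{N+1}\quad(t\leq t').\]
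For $t\geq1$, each of the two terms of $k$ satisfies these bounds by
\eqref{bounds}. For $t\leq1$ and $t\leq t'$, we have $k=0$. For $t'\leq t\leq1$,
the function $k(\cdot,t')$ solves $\theta^2k=(s^2+t^2)k$ with $k=0$ and
$\theta k=-1$ at $t=t'$. Without the term $t^2$, the fundamental matrix of this
equation is $O((t/t')^\rho)$. Since $\int_0^1t^2\,dt/t<\infty$, Gronwall's lemma
gives the same bound for $k$.
\end{proof}

\subsection{The model resolvent}
Let $(e_l)$ be an orthonormal basis of $L^2(Y)$ with $\La e_l=\omega_le_l$, so
that $\omega_l\geq1$. Given $f\in x^N\HH$, restrict it to $U$, extend it by zero
to $(0,\infty)\times Y$, and write it as $\sum_lF_l(\omega_lx)e_l$. Define
\[R^0(s)f:=\sum_lu_l(\omega_lx)e_l,\]
where $u_l$ is obtained from $F_l$ by \eqref{green}. Define also, for
distributions $\beta$ on $Y$,
\[\Psi(s)\beta:=(x\La)^s\chi(x\La)\beta.\]

\begin{lem}\label{model}
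In both of the following cases, $L_s^0R^0(s)f=f$ on $U$.

\textup{(i)} For $\sigma>a\geq0$, the map $R^0(s):x^a\HH\to x^a\HH^1(U)$ is
bounded and holomorphic.

\textup{(ii)} For $|\sigma|<N$, we have on $x^N\HH$
\[R^0(s)=P^0(s)\Psi(s)\beta(s)+V(s),\]
where $\beta(s):x^N\HH\to H^N(Y)$ and $V(s):x^N\HH\to x^N\HH^1(U)$ are bounded
and holomorphic.
\end{lem}
\begin{proof}
The substitution $t=\omega_lx$ turns $L_s^0$ on the $l$-th mode into
$-\theta^2+s^2+t^2$, and $\|F(\omega_l\,\cdot)\|_a=\omega_l^a\|F\|_a$. So (i)
follows from Lemma~\ref{ode}(i) by summing squares over $l$.

For (ii), let $c_l$ be the constant of Lemma~\ref{ode}(ii) for $F_l$, and put
$\beta(s)f:=2^{-s}\sum_lc_le_l$. Then
$\sum_l\omega_l^{2N}|c_l|^2\leq C\|f\|^2_{x^N\HH}$. By \eqref{p0} and \eqref{I},
the $l$-th mode of $P^0\Psi\beta f$ is $c_l\chi(t)$ times the sum of the terms
of \eqref{I} with $2k<J$. It differs from $c_l\chi I_s$ by $c_l$ times a
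function of finite $\|\cdot\|_{N,1}$ norm, because $\sigma+J>N$.
Lemma~\ref{ode}(ii) now gives the bound on $V$.
\end{proof}

\subsection{Boundary terms}
The next lemma turns a formal identity into an estimate.

\begin{lem}\label{layer}
Let $M\in\DD$ and $k\in\nn_0$. Suppose that $M(x^s\varphi)=O(x^{\sigma+k})$ for
all $\varphi\in C^\infty(Y)$; for $k=0$ this always holds. Then
\[M\Psi(s):H^a(Y)\to x^a\HH(U)\]
is bounded for every real $a<\sigma+k$. It is holomorphic in $s$ if $M$ varies
holomorphically in a finite-dimensional subspace of $\DD$.
\end{lem}
\begin{proof}
If $D$ has order at most $j$, then
$\|x^jD\varphi\|_{L^2(Y)}\leq C\|(x\La)^j\varphi\|_{L^2(Y)}$. Expanding in the
$e_l$ and putting $t=\omega_lx$, we get for any function $w$
\begin{equation}\label{scale}
\|x^jD\,w(x\La)\beta\|_{x^a\HH(U)}\leq C\|t^jw\|_a\,\|\beta\|_{H^a(Y)}.
\end{equation}
Write $M=\sum_iA_i(\theta-s)^i$, where each $A_i$ is a sum of terms $x^jD$ as
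above. We have $(\theta-s)^i\Psi(s)=w_i(x\La)$ with $w_i=t^s\theta^i\chi$. For
$i\geq1$, $w_i\in C_0^\infty(0,\infty)$ and \eqref{scale} applies.

For $i=0$, Taylor expansion in $x$ writes $A_0$ as a sum of terms $x^jD_j$, with
$D_j$ of order at most $j$, and independent of $x$ when $j<k$. Since
$M(x^s\varphi)=x^sA_0\varphi$, the hypothesis says that $D_j=0$ for $j<k$. For
$j\geq k$ we have $\|t^{j+s}\chi\|_a<\infty$, and \eqref{scale} applies again.
\end{proof}

We record three consequences, valid wherever $P$ is holomorphic:
\begin{align}
\zeta P\Psi&:H^a(Y)\to x^a\HH^1, && a<\sigma,\label{e1}\\
\zeta(P-P^0)\Psi&:H^a(Y)\to x^{a+1}\HH^1, && a<\sigma,\label{e2}\\
\zeta(L_sP-L_s^0P^0)\Psi&:H^N(Y)\to x^{N+1}\HH, && \sigma>-N.\label{e3}
\end{align}
For the first two, take $k=0$ and $M=P$ or $M=x^{-1}(P-P^0)$, as well as these
operators composed on the left with $\theta$ or with $x$ times a vector field on
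$Y$. For the third, note that
\[L_sP-L_s^0P^0=(L_s-L_s^0)P+L_s^0(P-P^0)\in x\DD.\]
By \eqref{formal}, we may apply the lemma to $x^{-1}$ times this operator with
$k=J-1$, and $\sigma+J-1>N$.

\section{Proofs of the results}

\begin{proof}[Proof of Proposition \ref{main}(1)]
Fix $N\geq0$. Let $\Omega$ be a connected open set which meets $\{\sigma>0\}$.
By a \textsl{parametrix} on $\Omega$ we mean a holomorphic family
$G(s):x^N\HH\to x^{-N}\HH^1$, with range in $\HH^1$ when $\sigma>0$, such that
\[E(s):=L_sG(s)-1:x^N\HH\to x^{N+1/2}\HH^{-1}\]
is bounded and holomorphic. By (a) we can fix a real $s_1>N$ such that
$L_{s_1}:x^{N+1/2}\HH^1\to x^{N+1/2}\HH^{-1}$ has an inverse $T$. Since
$L_s=L_{s_1}+s^2-s_1^2$,
\[L_s(G-TE)=1+\KK,\qquad \KK(s):=(s_1^2-s^2)TE(s),\]
and $\KK(s)$ is compact on $x^N\HH$ by (b). Suppose that $1+\KK$ is invertible
at one point of $\Omega$. Then
\begin{equation}\label{inverse}
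\RR=(G-TE)(1+\KK)^{-1}
\end{equation}
is a finite-meromorphic continuation of $\RR$ to $\Omega$. Indeed, for non-real
$s$ with $\sigma>0$ the right side produces a solution of $L_su=f$ in $\HH^1$,
which is unique because $\Delta_g$ is self-adjoint. We apply this twice.

\textsl{The half-plane $\sigma>N':=\max(N-\frac12,0)$.} Take
$G'(s):=\zeta R^0(s)$. By Lemma~\ref{model}(i) it maps into $x^{N'}\HH^1$, and
\[L_sG'-1=(\zeta-1)+[L_s,\zeta]R^0+\zeta(L_s-L_s^0)R^0.\]
The first two terms are supported away from $Y$. By (c), the last maps into
$x^{N'+1}\HH^{-1}\subset x^{N+1/2}\HH^{-1}$. So $G'$ is a parametrix. Its
remainder $\KK'$ vanishes at $s_1$, and \eqref{inverse} continues $\RR$ to this
half-plane. This settles the case $N=0$. If $N>0$, fix $s_2$ with
$N'<\Re(s_2)<N$ at which $1+\KK'$ is invertible.

\textsl{The strip $|\sigma|<N$.} Let $\Omega$ be this strip without the points
$-m/2$ for which $m$ is odd and $B_m\neq0$. Replace $P^0$ by $P$ in
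Lemma~\ref{model}(ii):
\begin{equation}\label{G}
G(s):=\zeta\big(P(s)\Psi(s)\beta(s)+V(s)\big).
\end{equation}
By \eqref{e1} with $a=-N$ and with $a=0$, its range lies in the required spaces.
Since $L_s^0(P^0\Psi\beta+V)=1$ on $U$,
\[L_sG-1=(\zeta-1)+[L_s,\zeta](P\Psi\beta+V)
+\zeta(L_sP-L_s^0P^0)\Psi\beta+\zeta(L_s-L_s^0)V.\]
The first two terms are supported away from $Y$, and the last two map into
$x^{N+1}\HH^{-1}$ by \eqref{e3} and (c). So $G$ is a parametrix on $\Omega$.

To obtain invertibility at one point, consider the constant operator
\[S:=G(s_2)-G'(s_2)=\big(\zeta(P-P^0)\Psi\beta\big)(s_2).\]
By \eqref{e2} with $a=N'$, it maps $x^N\HH$ to $x^{N+1/2}\HH^1$. Hence $G-S$ is
again a parametrix on $\Omega$. It coincides with $G'$ at $s_2$, so its
remainder $\KK$ equals $\KK'$ there, and \eqref{inverse} continues $\RR$ to
$\Omega$. The strip and the half-plane cover $\{\sigma>-N\}$, and the two
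continuations agree on the overlap.
\end{proof}

Formula \eqref{inverse} for $G-S$ also shows that, on $\Omega$,
\begin{equation}\label{structure}
\RR(s)=\zeta P(s)\Psi(s)\tilde\beta(s)+\tilde V(s),
\end{equation}
where $\tilde\beta:=\beta(1+\KK)^{-1}:x^N\HH\to H^N(Y)$ and
$\tilde V:x^N\HH\to x^N\HH^1$ are holomorphic away from the poles of
$(1+\KK)^{-1}$.

\begin{proof}[Proof of Proposition \ref{main}(2)]
Let $m$ be odd and $s_0:=-m/2$. Suppose that $\RR:C_0^\infty(X)\to\mc{D}'(X)$ is
finite-meromorphic in a disc centred at $s_0$, with no pole other than possibly
$s_0$. We must show that $B_m=0$.

Take $N=m+1$. Inside this disc, choose an open annulus
$A\subset\{|s-s_0|<\frac14\}$ centred at $s_0$ and free of poles of
$(1+\KK)^{-1}$. For $F$ holomorphic on $A$, let $[F]_i$ be the coefficient of
$(s-s_0)^i$ in its Laurent series. The family
\[b(s):=\Gamma(s+1)^{-1}\La^s\tilde\beta(s):x^N\HH\to H^{N-s_0-1/4}(Y)\]
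is holomorphic on $A$. By \eqref{structure}, near $Y$ we have
\[x^{-s}\RR(s)f=Q(s)\chi(x\La)b(s)f+x^{-s}\tilde V(s)f.\]
For smooth $\eta$, $(1-\chi(x\La))\eta=O(x^\infty)$ in $C^\infty(Y)$. Pairing on
$Y$ with $\eta\in C^\infty(Y)$ and moving $p_j$ and $\chi(x\La)$ onto $\eta$
therefore gives, for small $x$,
\begin{equation}\label{taylor}
\langle x^{-s}\RR(s)f,\eta\rangle
-\sum_{j=0}^mx^j\langle p_j(s)b(s)f,\eta\rangle\in x^{m+1/2}L^2(dx/x),
\end{equation}
locally uniformly in $s\in A$. No non-zero polynomial of degree at most $m$ lies
in this space, so \eqref{taylor} determines the coefficients of the sum.

\textsl{Step 1: $B_m[b]_0$ has finite rank.} Taking Laurent coefficients in
\eqref{taylor} shows that, for $j\leq m$, $[p_jb]_if$ is a linear function of
$[x^{-s}\RR]_if$. By hypothesis, the operators $[x^{-s}\RR]_i$ with $i<0$ have
finite rank on $C_0^\infty(X)$, and all but finitely many of them vanish. The
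same is then true of $[p_jb]_i$, and by density it is true on $x^N\HH$. The case
$j=0$ concerns the $[b]_i$ themselves. For $j=m$ we have
\[[p_mb]_{-1}=B_m[b]_0+\sum_{i<0}[p_m]_{-1-i}[b]_i,\]
which proves the claim.

\textsl{Step 2: a right inverse of $b$.} For $\varphi\in C^\infty(Y)$ put
\[W(s)\varphi:=L_s\,\zeta Q(s)x^s\chi(x\La)\varphi
=L_s\,\zeta Q(s)\Psi(s)\La^{-s}\varphi.\]
By \eqref{formal} and Lemma~\ref{layer}, this is a meromorphic function on
$|\sigma|<N$ with values in $x^N\HH$, whose poles are simple and lie in
$-\frac12\nn$. For non-real $s$ with $\sigma>0$ we have
\[\RR(s)W(s)\varphi=\zeta Q(s)x^s\chi(x\La)\varphi,\]
because the right side lies in $\HH^1$. By analytic continuation the same holds
on $A$, and the term $j=0$ in \eqref{taylor} gives $b(s)W(s)\varphi=\varphi$.
The constant Laurent coefficient of this identity reads
\[1-[b]_1[W]_{-1}=[b]_0[W]_0+\sum_{i<0}[b]_i[W]_{-i}.\]
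By Step 1, it follows that
\begin{equation}\label{rank}
B_m\big(1-[b]_1[W]_{-1}\big)\text{ has finite rank on }C^\infty(Y).
\end{equation}

\textsl{Step 3: $[b]_1[W]_{-1}$ is compact.} Since $Q^0$ is regular at $s_0$,
taking residues in \eqref{formal} gives $[Q]_{-1}\in x\DD$ and
$L_{s_0}(x^{s_0}[Q]_{-1}\varphi)=O(x^{s_0+J})$. Apply Lemma~\ref{layer} with
$M=x^{-1}L_{s_0}\zeta[Q]_{-1}$, $k=J-1$ and $a=N-1$. It shows that
\[[W]_{-1}=xM\Psi(s_0)\La^{-s_0}:H^{r}(Y)\to x^N\HH,\qquad r:=N-1-s_0,\]
is bounded. Thus $[b]_1[W]_{-1}$ maps $H^r(Y)$ to $H^{r+3/4}(Y)$, and it is
compact on $H^r(Y)$.

The range of $1-[b]_1[W]_{-1}$ therefore has finite codimension in $H^r(Y)$. By
density \eqref{rank} holds on $H^r(Y)$, so $B_m$ has finite rank. A differential
operator of finite rank is zero: otherwise it would be non-zero on infinitely
many test functions with disjoint supports.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(3)]
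The condition $Z_g\cap\mc{O}_{k+1/2}=\varnothing$ means that $B_m=0$ for all odd
$m\leq2k-1$. By the first claim of Lemma~\ref{even}, it holds if $g$ is even
modulo $O(x^{2k+1})$. If it holds, the second claim gives successively
$h_1=0,\ h_3=0,\dots,\ h_{2k-3}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
By Proposition~\ref{main}(3), $g$ is even modulo $O(x^\infty)$ if and only if
$Z_g$ is empty. So (1) implies (2) by Proposition~\ref{main}(1), and (3) implies
(1) by Proposition~\ref{main}(2). Finally (2) implies (3), since the extensions
for different $N$ agree on $C_0^\infty(X)$.
\end{proof}

\end{document}
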